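\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCo}{QCo}
\DeclareMathOperator{\cok}{cok}

\newcommand{\qch}{\Ch_{\QCo}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ideal}[1]{\mathfrak{#1}}
\newcommand{\loc}[1]{\langle #1\rangle}
\newcommand{\Lotimes}{\otimes^{L}}
\newcommand{\boxprod}{\mathbin{\square}}
\newcommand{\cof}{\text{-cof}}
\newcommand{\inj}{\text{-inj}}

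\begin{document}

\title[Monoidal model structures on quasi-coherent sheaves]{Monoidal model
structures on chain complexes of quasi-coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, on every noetherian scheme, the quasi-isomorphisms between
unbounded complexes of quasi-coherent sheaves are the weak equivalences of a
symmetric monoidal model structure. Earlier constructions need enough flat
sheaves, and so apply only to semi-separated schemes. We also show that the two
natural strengthenings of this theorem are false. The monoid axiom can be
arranged if and only if the scheme is semi-separated. And there is an integral,
quasi-compact, quasi-separated scheme with no monoidal model structure at all,
even though its derived category has the usual derived tensor product.
\end{abstract}

\maketitle

\section*{Introduction}

To derive a tensor product, one normally replaces one of the factors by a flat
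resolution. A monoidal model structure asks for less than this. Both factors are
replaced, so cofibrant objects only have to behave well when they are tensored
with each other. For quasi-coherent sheaves this distinction turns out to matter:
we show that a monoidal model structure can exist when flat resolutions do not.

The problem goes back to Hovey~\cite{hovey-sheaves}. He constructed a monoidal
model structure on complexes of $\OO$-modules over a ringed space satisfying a
finiteness condition, and that condition has since been
removed~\cite{gillespie-sheaves,cisinski-deglise}. For the category $\qch(X)$ of
complexes of quasi-coherent sheaves, he constructed a locally free model
structure when $X$ is noetherian, has enough locally frees, and is separated or
finite-dimensional~\cite[Theorem~4.4]{hovey-sheaves}. This structure is not
monoidal, and he pointed out that one would like a monoidal one whenever $X$ is
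quasi-compact and quasi-separated. Gillespie~\cite{gillespie-kaplansky} found one
when $X$ is quasi-compact and \emph{semi-separated}, meaning that the
intersection of two affine open sets is affine. There are variants built from
vector bundles~\cite{EGPT}, and a version for any closed symmetric monoidal
Grothendieck category with flat generators~\cite[Theorem~5.4]{EGO}. These methods
can go no further, because Sl\'avik and \v{S}\v{t}ov\'\i\v{c}ek~\cite{slavik-stovicek}
proved that a quasi-compact, quasi-separated scheme has flat quasi-coherent
generators only if it is semi-separated. The affine plane with a doubled origin
is already out of their reach.

Our main result, Theorem~\ref{thm-main}, is that $\qch(X)$ has a proper,
cofibrantly generated, symmetric monoidal model structure for \emph{every}
noetherian scheme $X$. Given a map of noetherian schemes, the structures can be
chosen so that pullback is a left Quillen functor. In place of flat sheaves we
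use tensor products of ideal sheaves. The key point is that certain
Mayer--Vietoris complexes of ideals remain exact after tensoring with all of
these products at once. This is a uniform statement of Artin--Rees type, and it
comes from Higman's lemma.

We then ask how far the theorem can be pushed. We prove that every monoidal model
structure on $\qch(X)$ computes the usual derived tensor product. From this we
deduce that there is one satisfying the monoid axiom exactly when $X$ is
semi-separated (Theorem~\ref{thm-monoid}). We also deduce that Hovey's problem
has a negative answer for general quasi-compact, quasi-separated schemes
(Theorem~\ref{thm-example}). Noetherian schemes and quasi-compact semi-separated
schemes share the property that $D(\QCo(X))$ is equivalent to the derived
category $D_{qc}(X)$ of $\OO$-modules with quasi-coherent homology, so one might
guess that this property suffices. Our counterexample has this property too.

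We use \cite{hovey-model} for model categories, and \cite{hartshorne,stacks} for
schemes and their derived categories. Statements in~\cite{hovey-sheaves} are
numbered as in the arXiv version. All schemes are quasi-compact and
quasi-separated. Unless we say otherwise, a \emph{sheaf} is a quasi-coherent
sheaf, a \emph{complex} is an unbounded chain complex of such sheaves, and a
\emph{resolution} of $M$ is a quasi-isomorphism $P\to M$ of complexes.

\section{Resolving sets}\label{sec-resolving}

In this section, we reduce the construction of a monoidal model structure to the
construction of enough complexes whose tensor products with each other are
correct.

Recall that $\QCo(X)$ is a closed symmetric monoidal Grothendieck category, and
hence so is $\qch(X)$. By a \emph{monoidal model structure} on $\qch(X)$ we mean
a model structure whose weak equivalences are the quasi-isomorphisms and which
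satisfies the two axioms of~\cite[Section~4.2]{hovey-model}. The first says that
the pushout product $f\boxprod g$ of two cofibrations is a cofibration, which is
trivial if $f$ or $g$ is. The second, the unit axiom, says that $Q\otimes P\to P$
is a quasi-isomorphism when $P$ is cofibrant and $Q\to\OO$ is a cofibrant
resolution. By Ken Brown's lemma, the choice of $Q$ does not matter.

We write $K(X)$ for the chain homotopy category of $\qch(X)$, and $[P,Q]$ for the
Hom complex of abelian groups. A subcategory of $K(X)$ is \emph{localizing} if it
is thick and closed under direct sums. The localizing subcategory generated by a
class $\cat{S}$ is denoted by $\loc{\cat{S}}$. The symbol $\Lotimes$ always
denotes the usual derived tensor product, formed in the derived category of all
$\OO$-modules.

\begin{definition}\label{defn-resolving}
Two complexes $P$ and $Q$ are \emph{independent} if the natural map
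$P\Lotimes Q\to P\otimes Q$ is an isomorphism in the derived category. A set
$\cat{S}$ of complexes is \emph{resolving} if
\begin{enumerate}
\item[(a)] $\cat{S}$ contains $\OO$ and is closed under tensor products, up to
isomorphism;
\item[(b)] any two members of $\cat{S}$, equal or not, are independent; and
\item[(c)] there is a set of generators of $\QCo(X)$, each of which has a
resolution by a member of $\cat{S}$.
\end{enumerate}
\end{definition}

Independence is symmetric and can be checked on stalks. If $X$ is affine and $C$
is the cone of a $K$-projective resolution of $Q$, it says that $P\otimes C$ is
acyclic. So, on any $X$, the complexes independent of a given $Q$ form a
localizing subcategory of $K(X)$ that is closed under filtered colimits of
complexes.

We will use Smith's recognition theorem~\cite[Theorem~1.7]{beke}. Let $I$ be a
set of maps in a locally presentable category, and let $W$ be a class of maps
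that is closed under retracts, has the two out of three property, and satisfies
the solution set condition. Suppose that $I\inj\subseteq W$, and that
$I\cof\cap W$ is closed under pushouts and transfinite compositions. Then there
is a cofibrantly generated model structure with cofibrations $I\cof$ and weak
equivalences $W$. Complexes in a Grothendieck category form a locally presentable
category, and the quasi-isomorphisms satisfy the solution set condition; see
Proposition~3.10 and the proof of Proposition~3.13 in~\cite{beke}.

Let $i_{n}\colon S^{n-1}\Z\to D^{n}\Z$ be the generating cofibrations of the
projective model structure on complexes of abelian groups. The cofibrations below
are patterned on those of relative homological algebra~\cite{christensen-hovey}.

\begin{theorem}\label{thm-resolving}
Suppose $\cat{S}$ is a resolving set on $X$. Then $\qch(X)$ has a proper,
cofibrantly generated, monoidal model structure with generating cofibrations
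\[
I=\{P\otimes i_{n} : P\in\cat{S},\ n\in\Z\}.
\]
The members of $\cat{S}$ are cofibrant, every cofibration is a degreewise split
monomorphism, and any two cofibrant complexes are independent.
\end{theorem}

\begin{proof}
Suppose $p\in I\inj$, and let $C$ be its cone. By adjointness, $[P,p]$ is a
surjective quasi-isomorphism for all $P\in\cat{S}$, so $[P,C]$ is acyclic. Let
$G$ be one of the given generators, with resolution $P\to G$. For any map
$G\to Z_{n}C$, the composite $P[n]\to G[n]\to C$ is null-homotopic, so
$G\to H_{n}C$ is zero. Hence $C$ is acyclic and $p$ is a quasi-isomorphism.

The maps of $I$ are degreewise split monomorphisms, and therefore so are those of
$I\cof$. Injective quasi-isomorphisms are closed under pushouts and transfinite
compositions, so Smith's theorem gives the model structure. Each $P\in\cat{S}$ is
the cokernel of $P\otimes i_{0}$, so is cofibrant.

Now suppose $p\colon M\to N$ is a fibration. Since $0\to P\otimes D^{n}\Z$ is a
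trivial cofibration, $[P,p]$ is surjective for $P\in\cat{S}$. If $P$ resolves the
generator $G$, it follows that every map $G\to N_{n}$ lifts to $M_{n}$ after
composing with the surjection $P_{0}\to G$. Thus $p$ is surjective. Since
cofibrations are injective and fibrations are surjective, the structure is
proper~\cite[Corollary~1.4]{hovey-sheaves}.

A cofibrant complex is a retract of a transfinite degreewise split extension of
shifts of members of $\cat{S}$. Applying the closure properties of independence
to one variable at a time, we see that cofibrant complexes are independent.

We have $(P\otimes i_{m})\boxprod(Q\otimes i_{n})\cong
P\otimes Q\otimes(i_{m}\boxprod i_{n})$. This lies in $I\cof$, because
$P\otimes Q\in\cat{S}$ and $i_{m}\boxprod i_{n}$ is a projective cofibration.
By~\cite[Lemma~4.2.4]{hovey-model}, $f\boxprod g$ is then a cofibration for all
cofibrations $f$ and $g$. In particular it is injective, with cokernel
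$\cok f\otimes\cok g$. If $f$ is trivial, then $\cok f$ is acyclic and
independent of $\cok g$, so this cokernel is acyclic. The unit axiom holds
because $\OO$ is cofibrant.
\end{proof}

It is awkward to check (a) and (b) of Definition~\ref{defn-resolving} together.
The next lemma lets us test independence against a fixed set of sheaves instead.

\begin{lemma}\label{lem-test}
Suppose $\cat{T}$ is a set of sheaves that contains $\OO$ and is closed under
tensor products. Let $\cat{L}(\cat{T})$ be the class of complexes in
$\loc{\cat{T}}$ that are independent of every member of $\cat{T}$. Then
$\cat{L}(\cat{T})$ contains $\OO$ and is closed under tensor products, and any
two of its members are independent.
\end{lemma}

\begin{proof}
The category $\loc{\cat{T}}$ is closed under tensor products, and a member of
$\cat{L}(\cat{T})$ is independent of every object of $\loc{\cat{T}}$. So, for
$P,Q\in\cat{L}(\cat{T})$ and $T\in\cat{T}$, the natural maps give
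\[
(P\otimes Q)\Lotimes T\cong P\Lotimes Q\Lotimes T\cong
P\Lotimes(Q\otimes T)\cong P\otimes Q\otimes T. \qedhere
\]
\end{proof}

\section{Uniform exactness}\label{sec-uniform}

In this section, we construct complexes of ideals that stay exact after tensoring
with every tensor power of a given algebra of finite type. For a single tensor
power, the Hilbert basis theorem would be enough. To treat them all together, we
need a stronger chain condition.

Let $R$ be a commutative ring, $A$ a noetherian $R$-algebra, and $B$ a finitely
generated $R$-algebra. For an $A$-module $N$ and $p\geq0$, put
$N(p)=N\otimes_{R}B^{\otimes p}$. This is a module over the ring $A(p)$. An
increasing injection $\epsilon\colon\{1,\dots,p\}\to\{1,\dots,q\}$ induces a map
$N(p)\to N(q)$, by inserting $1$ in the missing places. A \emph{subsystem} of $N$
is a family of $A(p)$-submodules $L(p)\subseteq N(p)$ preserved by all of these
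maps.

The following lemma is not new. It is a case of a theorem of Nagel and
R\"omer~\cite[Theorem~6.15]{nagel-romer}, and the method goes back to
Cohen~\cite{cohen}; see also~\cite{aschenbrenner-hillar}. We recall the short
proof.

\begin{lemma}\label{lem-acc}
If $N$ is a finitely generated $A$-module, then the subsystems of $N$ satisfy the
ascending chain condition.
\end{lemma}

\begin{proof}
The condition passes to quotients of $N$ and of $B$, and to finite direct sums.
So we may assume that $N=A$ and $B=R[x_{1},\dots,x_{m}]$. Then $A(p)$ is a
polynomial ring over $A$, whose monomials are the words of length $p$ in the
alphabet $\mathbb{N}^{m}$. Order the monomials of each $A(p)$ lexicographically.
This is a well-ordering, and it is preserved by multiplication by monomials and
by the maps $\epsilon$. Write $w\preceq w'$ if $\epsilon(w)$ divides $w'$ for
some $\epsilon$. By the lemmas of Dickson and Higman~\cite{higman}, every
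infinite sequence of words has an infinite subsequence that is increasing for
$\preceq$.

Suppose $L_{1}\subsetneq L_{2}\subsetneq\cdots$ are subsystems. For each $n$,
choose $p_{n}$ such that $L_{n+1}(p_{n})\setminus L_{n}(p_{n})$ is nonempty, and
choose $g_{n}$ in this set with the least possible leading monomial $w_{n}$. Let
$c_{n}\in A$ be the leading coefficient of $g_{n}$. Choose $n_{1}<n_{2}<\cdots$
with $w_{n_{1}}\preceq w_{n_{2}}\preceq\cdots$. As $A$ is noetherian, we have
$c_{n_{k}}=\sum_{l<k}r_{l}c_{n_{l}}$ for some $k$ and some $r_{l}\in A$. For
$l<k$, a monomial multiple of some $\epsilon(g_{n_{l}})$ is an element
$g'_{l}\in L_{n_{k}}(p_{n_{k}})$ with leading term $c_{n_{l}}w_{n_{k}}$. Then
$g_{n_{k}}-\sum r_{l}g'_{l}$ lies in $L_{n_{k}+1}$ but not in $L_{n_{k}}$, and
its leading monomial is smaller than $w_{n_{k}}$. This is a contradiction.
\end{proof}

\begin{definition}\label{defn-MV}
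Suppose $I$ and $J$ are ideal sheaves on a noetherian scheme $X$, and put
$H=I+J$. For $a\geq1$ and $b\geq0$, define $E_{a,b}(I,J)$ to be the complex
\[
I^{a}J^{a}H^{b}\longrightarrow I^{a}H^{a+b}\oplus J^{a}H^{a+b}
\longrightarrow H^{2a+b}
\]
in degrees $2$, $1$, $0$, with differentials $w\mapsto(w,-w)$ and
$(u,v)\mapsto u+v$.
\end{definition}

On the open set where $H=\OO$, this is the locally split Mayer--Vietoris sequence
$(IJ)^{a}\to I^{a}\oplus J^{a}\to\OO$. The integer $b$ only affects how that
sequence is extended to the rest of $X$.

\begin{proposition}\label{prop-uniform}
Suppose $f\colon Y\to X$ is a map of noetherian schemes, $\cat{B}$ is a
quasi-coherent $\OO_{Y}$-algebra of finite type, and $I$ and $J$ are ideal
sheaves on $X$. For every $a\geq1$ there is a $b_{0}$ such that
$f^{*}E_{a,b}(I,J)\otimes\cat{B}^{\otimes p}$ is acyclic for all $b\geq b_{0}$
and all $p\geq0$.
\end{proposition}

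\begin{proof}
Since $Y$ is quasi-compact, we may assume that $X=\Spec R_{0}$ and $Y=\Spec R$,
and that $\cat{B}$ is given by a finitely generated $R$-algebra $B$. The sum
$E=\bigoplus_{b\geq0}E_{a,b}(I,J)$ is a complex of finitely generated graded
modules over the Rees algebra $\bigoplus_{b\geq0}H^{b}t^{b}$. We call $b$ the
weight.

If $g\in I^{a}$, then multiplication by $gt^{a}$ on $E$ is null-homotopic.
Indeed, define $s(z)=(gz,0)$ in degree $0$ and $s(u,v)=-gv$ in degree $1$. These
maps take $E_{a,b}$ into $E_{a,b+a}$, and $ds+sd$ is multiplication by $g$. By
symmetry, the same holds for $g\in J^{a}$.

Let $A=R\otimes_{R_{0}}\bigoplus H^{b}t^{b}$, which is noetherian, and let
$N=R\otimes_{R_{0}}E$. The homotopies above induce homotopies on each complex
$N(p)$. Since $H^{n}=(I^{a}+J^{a})H^{n-a}$ for $n\geq2a$, every element of $A(p)$
of weight at least $2a$ annihilates the homology of $N(p)$.

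Now regard $N$ as a single finitely generated $A$-module, the sum of its three
terms. Let $L_{d}(p)$ be the $A(p)$-submodule of $N(p)$ generated by the cycles
of weight at most $d$. The $L_{d}$ form an ascending chain of subsystems. By
Lemma~\ref{lem-acc}, there is a $d$ such that $L_{d}(p)$ contains all the cycles
of $N(p)$, for every $p$. A cycle of weight $b\geq d+2a$ is then a linear
combination of cycles with coefficients of weight at least $2a$, so it is a
boundary. We may therefore take $b_{0}=d+2a$.
\end{proof}

\section{The model structure on a noetherian scheme}\label{sec-noetherian}

This section is devoted to our main theorem.

\begin{theorem}\label{thm-main}
Suppose $X$ is a noetherian scheme. Then $\qch(X)$ has a proper, cofibrantly
generated, symmetric monoidal model structure whose weak equivalences are the
quasi-isomorphisms. The unit $\OO$ is cofibrant, and $P\otimes Q$ computes the
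usual derived tensor product whenever $P$ and $Q$ are cofibrant.
\end{theorem}

By Theorem~\ref{thm-resolving} and Lemma~\ref{lem-test}, it is enough to find a
set $\cat{T}$ such that every complex has a resolution in $\cat{L}(\cat{T})$. We
will also choose a set $\cat{N}$ of complexes that remain acyclic after tensoring
with members of $\cat{T}$. Our resolutions will be built from $\cat{T}$ globally,
and from $\OO$ and $\cat{N}$ locally. The pair $(\cat{T},\cat{N})$ is analogous
to a descent structure in the sense of Cisinski and
D\'eglise~\cite{cisinski-deglise}, although $\cat{T}$ does not consist of flat
sheaves and $\cat{N}$ will not account for all acyclic complexes.

To apply Proposition~\ref{prop-uniform}, we must work with only finitely many
open sets. The next lemma, which is familiar from the theory of finite models of
schemes~\cite{sancho}, allows this. We count the empty set as affine.

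\begin{lemma}\label{lem-lattice}
There is a finite set $\cat{U}$ of open subsets of $X$, containing $X$ and closed
under unions and intersections, in which every member is a union of affine
members.
\end{lemma}

\begin{proof}
Choose a finite affine open cover $\{U_{i}\}$ of $X$. For each nonempty set
$\sigma$ of indices, choose a finite affine open cover $\{U_{\sigma,\alpha}\}$ of
$\bigcap_{i\in\sigma}U_{i}$. Let $\cat{U}$ be generated by the
$U_{\sigma,\alpha}$. Given $x\in X$, put $\sigma=\{i:x\in U_{i}\}$ and choose
$W=U_{\sigma,\alpha}$ containing $x$. If $x\in U_{\tau,\beta}$, then
$\tau\subseteq\sigma$. So $W$ and $U_{\tau,\beta}$ lie in a common $U_{i}$, and
$W\cap U_{\tau,\beta}$ is affine. The smallest member of $\cat{U}$ containing $x$
is thus a finite intersection of affine open subsets of $W$, so is affine.
\end{proof}

Fix such a $\cat{U}$. For $U\in\cat{U}$, let $I_{U}$ be the ideal sheaf of the
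reduced complement of $U$. Call an ideal sheaf \emph{monomial} if it is a finite
product of ideals $I_{U}+I_{V}$ with $U,V\in\cat{U}$. This includes $\OO$ and the
powers of each $I_{U}$. Let $\cat{T}$ be the set of finite tensor products of
monomial ideals. The multi-Rees algebra
\[
\cat{B}_{X}=\bigoplus_{n\colon\cat{U}\times\cat{U}\to\mathbb{N}}\
\prod_{U,V}(I_{U}+I_{V})^{n(U,V)}
\]
is of finite type over $\OO$, and every member of $\cat{T}$ is a direct summand
of some $\cat{B}_{X}^{\otimes p}$. By Proposition~\ref{prop-uniform}, applied to
the identity of $X$, we can therefore choose integers $b_{a}$ such that all the
complexes
\[
E_{a,b_{a}}(I_{U},I_{V})\otimes T\qquad
(a\geq1,\ U,V\in\cat{U},\ T\in\cat{T})
\]
are acyclic. Any larger integers would do as well. Let $\cat{N}$ be the set of
these complexes, and put $\cat{G}=\{\OO\}\cup\cat{N}$. Note that
$\cat{G}\subseteq\loc{\cat{T}}$, and that $\cat{N}$ is closed under tensoring
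with members of $\cat{T}$. In particular, every member of $\cat{G}$ is
independent of every member of $\cat{T}$.

We need two standard facts. Write $[G,C]_{U}$ for $[G|_{U},C|_{U}]$. The first is
Deligne's formula~\cite[Appendix]{hartshorne-residues}: if $U'\subseteq U$ are in
$\cat{U}$ and $F$ is a sheaf on $U$, then
$\Gamma(U',F)=\colim_{n}\Hom(I_{U'}^{n}|_{U},F)$. Applying this to Hom sheaves,
we find that
\begin{equation}\label{eq-deligne}
[G,C]_{U'}=\colim_{n}\,[I_{U'}^{n}\otimes G,C]_{U}
\end{equation}
for every bounded complex $G$ of coherent sheaves and every complex $C$ on $U$.

For the second, let $\cat{S}$ be a set of bounded complexes of coherent sheaves
on $X$. Write $\loc{\cat{S}}_{U}$ for the localizing subcategory of $K(U)$
generated by their restrictions. Say that $C$ is \emph{$\cat{S}$-null on $U$} if
$[G,C]_{U}$ is acyclic for all $G\in\cat{S}$. There are then no nonzero maps in
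$K(U)$ from objects of $\loc{\cat{S}}_{U}$ to $C$. So a complex that is
$\cat{S}$-null on $U$ and lies in $\loc{\cat{S}}_{U}$ is contractible. Since $U$
is noetherian, the members of $\cat{S}$ are compact in $K(U)$. Brown
representability~\cite[Theorem~4.1]{neeman} therefore puts every complex $M$ on
$U$ into a triangle
\[
Q\to M\to C\to Q[1]
\]
with $Q\in\loc{\cat{S}}_{U}$ and with $C$ being $\cat{S}$-null on $U$. We call
$Q\to M$ the \emph{$\cat{S}$-approximation} of $M$.

Part~(b) of the following lemma is a descent argument in the style of Brown and
Gersten~\cite{brown-gersten}.

\begin{lemma}\label{lem-descent}
Suppose $U\in\cat{U}$ and $C$ is a complex on $U$.
\begin{enumerate}
\item[(a)] If $C$ is $\cat{T}$-null on $U$, then it is $\cat{T}$-null on every
member of $\cat{U}$ contained in $U$, and it is acyclic. If $C$ is $\cat{N}$-null
on $U$, then it is $\cat{N}$-null on every member of $\cat{U}$ contained in $U$.
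\item[(b)] Suppose $C$ is $\cat{N}$-null on $U$, and $T\in\cat{T}$. If
$[T,C]_{U'}$ is acyclic for every affine member $U'\subseteq U$ of $\cat{U}$,
then $[T,C]_{U}$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\cat{T}$ and $\cat{N}$ are closed under tensoring with $I_{U'}^{n}$, so the
statements about restriction follow from~\eqref{eq-deligne}. As $\OO\in\cat{T}$,
a $\cat{T}$-null complex then has acyclic sections on an affine cover, so is
acyclic.

We prove~(b) by induction on $U$ in the finite ordered set $\cat{U}$. There is
nothing to prove if $U$ is affine. Otherwise $U$ is a union of strictly smaller
members, and hence $U=U_{1}\cup U_{2}$ for two strictly smaller members. Put
$I=I_{U_{1}}$ and $J=I_{U_{2}}$. On $U$ we have $I+J=\OO$, so the complexes
$E_{a,b_{a}}(I,J)$ restrict to the decreasing sequence of complexes
$(IJ)^{a}\to I^{a}\oplus J^{a}\to\OO$. The ideal $IJ$ has radical
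$I_{U_{1}\cap U_{2}}$. So, by~\eqref{eq-deligne}, the acyclic complex
$\colim_{a}[E_{a,b_{a}}(I,J)\otimes T,C]_{U}$ is the total complex of
\[
[T,C]_{U}\to[T,C]_{U_{1}}\oplus[T,C]_{U_{2}}\to[T,C]_{U_{1}\cap U_{2}}.
\]
The second and third terms are acyclic, by~(a) and induction. Hence so is the
first.
\end{proof}

We now improve a resolution one affine open set at a time. This follows the
pattern of the proof, attributed to Neeman, that semi-separated schemes have
enough flat sheaves~\cite[Appendix~A]{efimov-positselski}. That proof needs
direct images from affine open sets to be exact. Here they are not, and
Lemma~\ref{lem-descent} is the substitute.

\begin{proposition}\label{prop-resolution}
Every complex $M$ on $X$ has a resolution $P\to M$ such that $P\in\loc{\cat{T}}$
and $P|_{V}\in\loc{\cat{G}}_{V}$ for every affine $V\in\cat{U}$.
\end{proposition}

\begin{proof}
List the affine members of $\cat{U}$ as $V_{1},\dots,V_{r}$. We construct
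resolutions $P^{k}\to M$ with $P^{k}\in\loc{\cat{T}}$ and
$P^{k}|_{V_{i}}\in\loc{\cat{G}}_{V_{i}}$ for $i\leq k$. Let $P^{0}$ be the
$\cat{T}$-approximation of $M$; it is a resolution by Lemma~\ref{lem-descent}(a).

Suppose we have $P=P^{k-1}$. Put $V=V_{k}$, and let $j\colon V\to X$ be the
inclusion. Take the $\cat{G}$-approximation
\[
Q\to P|_{V}\to C\to Q[1]
\]
on $V$. Thus $C$ is $\cat{N}$-null on $V$, and it is acyclic because $V$ is
affine and $\OO\in\cat{G}$. Let $j_{*}C$ be the degreewise direct image. With
$W_{i}=V\cap V_{i}$, we have
\[
[T,j_{*}C]_{V_{i}}=[T,C]_{W_{i}}\qquad(T\in\cat{T}).
\]
The complex $C$ is $\cat{N}$-null on each $W_{i}$. Taking $T=\OO$ in
Lemma~\ref{lem-descent}(b), we see that $\Gamma(W_{i},C)$ is acyclic for all $i$.
Hence $j_{*}C$ is acyclic.

We claim that $j_{*}C$ is $\cat{T}$-null on $V_{i}$ for $i<k$. Let
$U\subseteq W_{i}$ be an affine member of $\cat{U}$. Both $Q|_{U}$ and $P|_{U}$
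lie in $\loc{\cat{G}}_{U}$, so $C|_{U}$ does too. But $C|_{U}$ is acyclic and
$\cat{N}$-null, so it is $\cat{G}$-null. Therefore $C|_{U}$ is contractible. The
claim now follows from Lemma~\ref{lem-descent}(b), applied to $W_{i}$.

Complete the adjoint map $P\to j_{*}C$ to a triangle
$F\to P\to j_{*}C\to F[1]$, and let $P^{k}\to F$ be the $\cat{T}$-approximation
on $X$. Both $P^{k}\to F$ and $F\to P$ are quasi-isomorphisms, so $P^{k}$
resolves $M$. The cone of $P^{k}\to F$ is $\cat{T}$-null on every $V_{i}$.

For $i<k$, it follows that the cone of $P^{k}\to P$ is $\cat{T}$-null on $V_{i}$.
Its restriction also lies in $\loc{\cat{T}}_{V_{i}}$, so is contractible. Thus
$P^{k}|_{V_{i}}\cong P|_{V_{i}}$ in $K(V_{i})$. On $V$, we have
$F|_{V}\cong Q\in\loc{\cat{G}}_{V}\subseteq\loc{\cat{T}}_{V}$, and the same
reasoning gives $P^{k}|_{V}\cong Q$ in $K(V)$. This completes the induction.
\end{proof}

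\begin{proof}[Proof of Theorem~\ref{thm-main}]
The members of $\cat{G}$ are independent of the members of $\cat{T}$, and
independence is a local condition. So the resolutions of
Proposition~\ref{prop-resolution} lie in $\cat{L}(\cat{T})$. Choose one for each
sheaf in a set of generators, and let $\cat{S}_{X}$ consist of their finite
tensor products, including $\OO$. This set is resolving by Lemma~\ref{lem-test},
and Theorem~\ref{thm-resolving} applies.
\end{proof}

These model structures depend on choices. We finish the section by showing that
the choices can be adapted to any given map.

\begin{proposition}\label{prop-functor}
Suppose $f\colon Y\to X$ is a map of noetherian schemes. Then there are model
structures on $\qch(X)$ and $\qch(Y)$, as in Theorem~\ref{thm-main}, for which
$f^{*}$ is a symmetric monoidal left Quillen functor.
\end{proposition}

\begin{proof}
Use subscripts to distinguish the data on $X$ from the data on $Y$. Let
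$\cat{T}'$ be the set of sheaves $T\otimes f^{*}T_{0}$ with $T\in\cat{T}_{Y}$ and
$T_{0}\in\cat{T}_{X}$. Each is a summand of a tensor power of
$\cat{B}_{Y}\otimes f^{*}\cat{B}_{X}$. By Proposition~\ref{prop-uniform}, we can
take the integers $b_{a}$ on both schemes so large that the members of
$\cat{N}_{Y}$ and of $f^{*}\cat{N}_{X}$ are acyclic after tensoring with any
member of $\cat{T}'$.

The resolutions of Proposition~\ref{prop-resolution} on $Y$ then lie in
$\cat{L}(\cat{T}')$. If $P$ is such a resolution on $X$, then $f^{*}P$ lies in
$\loc{\cat{T}'}$ and is locally built from $f^{*}\cat{G}_{X}$. So $f^{*}P$ also
lies in $\cat{L}(\cat{T}')$. By Lemma~\ref{lem-test}, the tensor products of
members of $\cat{S}_{Y}$ and $f^{*}\cat{S}_{X}$ form a resolving set on $Y$. Use
this set on $Y$, and use $\cat{S}_{X}$ on $X$. Then $f^{*}$ preserves
cofibrations.

Consider the complexes $P$ for which $Lf^{*}P\to f^{*}P$ is a quasi-isomorphism.
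For a map $\Spec R\to\Spec R_{0}$, this says that $P$ is independent of the
$R_{0}$-module $R$, so the condition has the same closure properties as
independence. It holds for $\cat{G}_{X}$, and hence for the chosen resolutions.
It passes to their tensor products, since the factors are independent both on $X$
and on $Y$. It therefore holds for all cofibrant complexes. So $f^{*}$ takes the
cokernel of a trivial cofibration to an acyclic complex, and hence preserves
trivial cofibrations.
\end{proof}

\section{The derived tensor product and the monoid axiom}\label{sec-monoid}

In this section, we study an arbitrary monoidal model structure on $\qch(X)$. The
scheme $X$ need not be noetherian, and the model structure need not be
cofibrantly generated or compatible with chain homotopy. Our first goal is to
show that its derived tensor product is the usual one.

Let $\cat{L}$ be the localizing subcategory of $K(X)$ generated by $\OO$ and the
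cofibrant complexes. It is closed under tensor products. Every complex has a
resolution in $\cat{L}$, so $D(\QCo(X))$ is the Verdier quotient of $\cat{L}$ by
its acyclic objects.

\begin{definition}
A complex $M$ is \emph{admissible} if $-\otimes M$ preserves quasi-isomorphisms
between cofibrant complexes.
\end{definition}

The admissible complexes form a localizing subcategory. It contains $\OO$, and it
contains the cofibrant complexes by Ken Brown's lemma, so it contains $\cat{L}$.
We will twice use the observation that, on an affine scheme, any map from $\OO$
to an acyclic complex is null-homotopic.

\begin{lemma}\label{lem-acyclic}
If $M$ is admissible and $E\in\cat{L}$ is acyclic, then $E\otimes M$ is acyclic.
\end{lemma}

\begin{proof}
Let $\cat{Z}$ be the localizing subcategory of acyclic complexes $Z$ such that
$Z\otimes M$ is acyclic. It contains the cone of every quasi-isomorphism between
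cofibrant complexes. We first check that it contains the cone $C$ of a cofibrant
resolution $Q\to\OO$. By the unit axiom, $Q\otimes Q\to Q$ is a
quasi-isomorphism, so its cone $Q\otimes C$ is in $\cat{Z}$. Hence the map
$C\otimes M\to C\otimes C\otimes M$ induced by $\OO\to C$ is a quasi-isomorphism.
But it is null-homotopic on affine open sets, so $C\otimes M$ is acyclic.

Let $\cat{L}'$ be the class of complexes $P$ such that every map in $K(X)$ from
$P$ to an acyclic complex factors through an object of $\cat{Z}$. Suppose $P$ is
cofibrant or is $\OO$, and $P\to A$ is a map to an acyclic complex. Let $Q$ be a
cofibrant resolution of its fiber. Then $P\to A$ factors through the cone of the
quasi-isomorphism $Q\to P$, and this cone is in $\cat{Z}$. So $P\in\cat{L}'$.

The class $\cat{L}'$ is clearly closed under shifts, sums, and summands. Suppose
$P'\to P\to P''\to P'[1]$ is a triangle with $P',P''\in\cat{L}'$, and $P\to A$ is
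a map to an acyclic complex. Its restriction to $P'$ factors through some
$Z'\to A$ with $Z'\in\cat{Z}$. Let $A'$ be the cone of $Z'\to A$. Then $P\to A'$
factors through $P''$, and so through some $Z''\to A'$ with $Z''\in\cat{Z}$.
Hence $P\to A$ factors through the homotopy pullback of $A\to A'\leftarrow Z''$,
which is an extension of $Z''$ by $Z'$. Thus $\cat{L}'$ is localizing, and so
contains $\cat{L}$. Applying this to the identity of $E$ shows that $E$ is a
retract of an object of $\cat{Z}$.
\end{proof}

\begin{theorem}\label{thm-tensor}
Suppose $\qch(X)$ has a monoidal model structure. Then any two objects of
$\cat{L}$ are independent, and every object of $\cat{L}$ is independent of every
admissible sheaf.
\end{theorem}

\begin{proof}
To begin with, let $M$ be either an admissible sheaf or an object of $\cat{L}$
that resolves a sheaf. Fix an affine open set $j\colon V\to X$. Choose a
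resolution $F\to M|_{V}$ by free modules in nonnegative degrees, and let $C$ be
its cone. For $P\in\cat{L}$, put
\[
h_{n}(P)=H_{n}(P|_{V}\otimes C).
\]
We must show that these groups vanish. They do when $P$ is acyclic, by
Lemma~\ref{lem-acyclic}. So $h_{*}$ descends to a homology theory on $D(\QCo(X))$
that preserves direct sums. Clearly $h_{*}(\OO)=0$. Let $N$ be a sheaf, with a
resolution $P\in\cat{L}$. We show in four steps that $h_{*}(N)=0$.

First, $h_{n}(N)=0$ for $n<0$. Since $P|_{V}\otimes F$ has no negative homology,
it is enough to prove the same for $P\otimes M$. The inclusion of the good
truncation $\tau_{\geq0}P\subseteq P$ is a quasi-isomorphism; resolve
$\tau_{\geq0}P$ by $P'\in\cat{L}$. Choose $M'\to\tau_{\geq0}M$ in the same way,
taking $M'=M$ if $M$ is an admissible sheaf. By Lemma~\ref{lem-acyclic},
$P'\otimes M'\to P\otimes M$ is a quasi-isomorphism. It factors through
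$\tau_{\geq0}P\otimes\tau_{\geq0}M$, which is zero in negative degrees.

Second, suppose $N$ is annihilated by an ideal sheaf $I$ with $I|_{V}=\OO_{V}$.
Resolve $I$ by $L'\in\cat{L}$, and let $L\in\cat{L}$ be the cone of $L'\to\OO$.
Then $L$ resolves $\OO/I$, and the composite
\[
P=\OO\otimes P\to L\otimes P\to\OO/I\otimes N=N
\]
is a quasi-isomorphism. Hence $h_{*}(P)\to h_{*}(L\otimes P)$ is injective. But
$L|_{V}$ is acyclic, so $\OO\to L$ is null-homotopic on $V$, and this map is
zero. Thus $h_{*}(N)=0$.

Third, suppose only that $N|_{V}=0$. Every sheaf on $X$ is the union of its
subsheaves of finite type~\cite[Tag 01PG]{stacks}. The second step applies to
each such subsheaf of $N$, with $I$ its annihilator. If $N'$ is the kernel of the
surjection from their direct sum onto $N$, then $N'|_{V}=0$ and
$h_{n}(N)\cong h_{n-1}(N')$. Induction on $n$, starting from the first step,
gives $h_{*}(N)=0$.

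Fourth, let $N$ be arbitrary. By the third step, $h_{*}$ inverts every map of
sheaves that is an isomorphism on $V$. So we may replace $N$ by $j_{*}j^{*}N$.
There is then a map from a free sheaf to $N$ that is surjective on $V$. If $N'$
is its kernel, then $h_{n}(N)\cong h_{n-1}(N')$, and induction again gives
$h_{*}(N)=0$.

The sheaves generate $D(\QCo(X))$ as a localizing subcategory. Indeed, every
complex is a sequential union of bounded subcomplexes, and sequential colimits in
a Grothendieck category are homotopy colimits. Hence $h_{*}=0$. As $V$ was
arbitrary, $M$ is independent of every object of $\cat{L}$.

Finally, fix $P\in\cat{L}$. The objects of $\cat{L}$ independent of $P$ form a
localizing subcategory. It contains the acyclic objects of $\cat{L}$, by
Lemma~\ref{lem-acyclic}, and we have just seen that it contains those that
resolve sheaves. So it is all of $\cat{L}$.
\end{proof}

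In particular, the method of Section~\ref{sec-resolving} loses nothing.

\begin{corollary}\label{cor-criterion}
The category $\qch(X)$ has a monoidal model structure if and only if $X$ has a
resolving set.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm-resolving}. For the other, take $\OO$ and the
tensor powers of a cofibrant resolution of a generator, and apply
Theorem~\ref{thm-tensor}.
\end{proof}

To turn Theorem~\ref{thm-tensor} into an obstruction, we resolve a direct image.
Sl\'avik and \v{S}\v{t}ov\'\i\v{c}ek use the same device for flat sheaves
in~\cite[Section~2]{slavik-stovicek}.

\begin{lemma}\label{lem-sections}
Suppose $U$ and $V$ are affine open subsets of $X$. Put $W=U\cap V$, and let
$j\colon V\to X$ be the inclusion. If $L$ is a complex on $V$ and $P\to j_{*}L$
is a resolution, then $P|_{V}\to L$ is a resolution and
$H_{*}\Gamma(W,P)\to H_{*}\Gamma(W,L)$ is surjective.
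\end{lemma}

\begin{proof}
The first statement is clear. The composite
$\Gamma(U,P)\to\Gamma(W,P)\to\Gamma(W,L)=\Gamma(U,j_{*}L)$ is a
quasi-isomorphism, because $U$ is affine.
\end{proof}

The flat model structures satisfy the monoid axiom of Schwede and
Shipley~\cite{schwede-shipley}. This requires that transfinite compositions of
pushouts of maps $f\otimes M$, with $f$ a trivial cofibration and $M$ arbitrary,
be weak equivalences. We can now see why it is absent from
Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-monoid}
For a quasi-compact, quasi-separated scheme $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is semi-separated.
\item[(b)] $\qch(X)$ has a monoidal model structure satisfying the monoid axiom.
\item[(c)] $\qch(X)$ has a monoidal model structure in which every sheaf is
admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
It is known that (a) implies (b): in this case $\QCo(X)$ has flat
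generators~\cite[Appendix~A]{efimov-positselski}, and then there is a monoidal
model structure satisfying the monoid axiom by~\cite[Theorem~5.4]{EGO}. Ken
Brown's lemma shows that (b) implies (c).

Assume (c), and let $U$, $V$, and $W$ be as in Lemma~\ref{lem-sections}. Let $L$
be an acyclic complex on $V$, and let $P\to j_{*}L$ be a cofibrant resolution.
Then $P|_{V}$ is acyclic. Every sheaf on $V$ extends to $X$, so
Theorem~\ref{thm-tensor} shows that $P|_{V}\otimes M$ is acyclic for all sheaves
$M$ on $V$. The sequences $0\to Z_{n}P\to P_{n}\to Z_{n-1}P\to0$ are therefore
pure exact on $V$, and so are filtered colimits of split sequences. The functor
$\Gamma(W,-)$ preserves filtered colimits, so $\Gamma(W,P)$ is acyclic. By
Lemma~\ref{lem-sections}, $\Gamma(W,L)$ is acyclic as well.

Thus $\Gamma(W,-)$ is exact on $\QCo(V)$. A short exact sequence on $W$ extends
to one on $V$, by pushing forward the injection and taking the cokernel. So
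$\Gamma(W,-)$ is exact on $\QCo(W)$. It follows that
$H^{1}(W,N)=\Ext^{1}(\OO_{W},N)$ vanishes for all sheaves $N$ on $W$, and $W$ is
affine by Serre's criterion~\cite[Tag 01XF]{stacks}.
\end{proof}

This also explains why the structures in Proposition~\ref{prop-functor} depend on
$f$. Suppose $X$ is noetherian, and one monoidal model structure on $\qch(X)$
makes pullback left Quillen along every map $\Spec(\OO\oplus M)\to X$, where $M$
is coherent and has square zero. Then every coherent sheaf is admissible. By
taking filtered colimits, every sheaf is admissible, so $X$ is semi-separated.

\section{A scheme with no monoidal model structure}\label{sec-example}

In this section, we show that the noetherian hypothesis cannot be dropped from
Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-example}
There is an integral, quasi-compact, quasi-separated scheme $X$ such that
$D(\QCo(X))\to D_{qc}(X)$ is an equivalence, but $\qch(X)$ has no monoidal model
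structure.
\end{theorem}

The idea of placing infinitely many Koszul classes in one ring comes from
Verdier's example~\cite[Expos\'e~II, Appendice~I]{SGA6}, in which the two derived
categories differ. We use three charts, so that the obstruction is invisible on
any two of them.

Let $k$ be a field, let $A=k[x,y,z,w]$, and let
$\ideal{q}_{n}=(x^{n},y^{n},z^{n},w^{n})$. Put $R'=A[t_{1},t_{2},\dots]$. Let
$R\subseteq R'$ be the subring of polynomials in which, for every $n$, the
coefficient of the linear monomial $t_{n}$ lies in $\ideal{q}_{n}$. Each
$\ideal{q}_{n}$ is then a direct summand of the $A$-module $R$. The inclusion
$R\to R'$ becomes an isomorphism after inverting any one of $x$, $y$, $z$, $w$.
So we can regard
\[
W_{1}=D(x)\cup D(y)\qquad\text{and}\qquad W_{2}=D(z)\cup D(w)
\]
as open subsets of both $\Spec R$ and $\Spec R'$. Form $X$ from $V=\Spec R$ by
attaching a copy $U_{i}$ of $\Spec R'$ along $W_{i}$, for $i=1,2$. Thus
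$V\cap U_{i}=W_{i}$ and $U_{1}\cap U_{2}=W_{1}\cap W_{2}$. This scheme is
integral, quasi-compact, and quasi-separated. The next two propositions prove
Theorem~\ref{thm-example}.

\begin{proposition}
For this scheme $X$, the category $\qch(X)$ has no monoidal model structure.
\end{proposition}

\begin{proof}
Suppose it has one. Put $M_{a}=R\otimes_{A}(x^{a},y^{a})$ and
$M'_{a}=R\otimes_{A}(z^{a},w^{a})$. The inclusions of ideals make these into
inverse systems. Deligne's formula over $A$ gives
\[
\Gamma(W_{1},L)=\colim_{a}\Hom_{R}(M_{a},L)
\]
for every $R$-module $L$.

Apply Lemma~\ref{lem-sections} with $U=U_{1}$ and $L=M_{1}$, taking $P$ to be
cofibrant. The identity of $M_{1}$ represents an element of
$\Gamma(W_{1},M_{1})$, and this element lifts to $\Gamma(W_{1},Z_{0}P)$. So, for
all large $c$, the map $M_{c}\to M_{1}$ factors as a composite of chain maps
$M_{c}\to P(V)\to M_{1}$, of which the second is a quasi-isomorphism. In the same
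way, using $U_{2}$, we obtain $M'_{c}\to P'(V)\to M'_{1}$ with $P'$ cofibrant. By
Theorem~\ref{thm-tensor},
\[
P(V)\otimes_{R}P'(V)\cong P(V)\Lotimes_{R}P'(V)\cong M_{1}\Lotimes_{R}M'_{1}
\]
in $D(R)$. Hence $M_{c}\Lotimes_{R}M'_{c}\to M_{1}\Lotimes_{R}M'_{1}$ factors
through the module $M_{c}\otimes_{R}M'_{c}$. In particular, the map
\begin{equation}\label{eq-tor}
\Tor_{1}^{R}(M_{c},M'_{c})\to\Tor_{1}^{R}(M_{1},M'_{1})
\end{equation}
is zero for large $c$. We will show that it is never zero.

Let $K_{a}$ be the free resolution $A\to A^{2}$ of $(x^{a},y^{a})$, with
differential $1\mapsto(y^{a},-x^{a})$. The inclusion of ideals lifts to a map
$K_{c}\to K_{1}$ that is multiplication by $(xy)^{c-1}$ in degree $1$. Define
$K'_{a}$ similarly from $z$ and $w$, and put $C_{a}=K_{a}\otimes_{A}K'_{a}$.
Since $R$ is a domain, $R\otimes_{A}K_{a}$ and $R\otimes_{A}K'_{a}$ resolve
$M_{a}$ and $M'_{a}$. Therefore
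\[
\Tor_{1}^{R}(M_{a},M'_{a})=H_{1}(C_{a}\otimes_{A}R).
\]
This has $H_{1}(C_{a}\otimes_{A}\ideal{q}_{c})$ as a direct summand, naturally in
$C_{a}$. The complex $C_{a}$ has no homology in positive degrees, by the
K\"unneth theorem over $k$. So there are natural isomorphisms
\[
H_{1}(C_{a}\otimes_{A}\ideal{q}_{c})\cong
H_{2}(C_{a}\otimes_{A}A/\ideal{q}_{c})=
\{u\in A/\ideal{q}_{c}:\ideal{q}_{a}u=0\}.
\]
On these groups, the map from $a=c$ to $a=1$ is multiplication by $(xyzw)^{c-1}$.
It takes $1$ to a nonzero element of $A/\ideal{q}_{c}$. Thus \eqref{eq-tor} is
not zero, a contradiction.
\end{proof}

\begin{proposition}
For this scheme $X$, the functor $\iota\colon D(\QCo(X))\to D_{qc}(X)$ is an
equivalence.
\end{proposition}

\begin{proof}
Let $U$ and $U'$ be among the charts $V$, $U_{1}$, $U_{2}$, and let $J$ be an
injective $\OO(U)$-module. We claim that $H^{q}(U\cap U',J)=0$ for $q>0$. We may
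assume $U\neq U'$. If $U=U_{i}$, then $J$ is injective over $A$, because $R'$ is
flat over $A$. So it defines a flasque sheaf on
$\Spec A$~\cite[Proposition~III.3.4]{hartshorne}. The claim follows, since
$U\cap U'$ is the preimage of an open subset of $\Spec A$. If $U=V$, then $J$ is
divisible, because $R$ is a domain. So $J\to J_{xy}$ and $J\to J_{zw}$ are
surjective, and the claim follows from the \v{C}ech complexes of $W_{1}$ and
$W_{2}$.

The rest of the argument is the usual one for noetherian schemes. The inclusion
of $\QCo(X)$ into all $\OO$-modules is exact and has a right adjoint, so $\iota$
has a right adjoint $\rho$~\cite[Proposition~2.13]{hovey-sheaves}. On an affine
scheme, $\iota$ is an equivalence~\cite{bokstedt-neeman}. Let $j\colon U\to X$ be
a chart, and represent an object of $D_{qc}(U)$ by a $K$-injective complex $J$ of
injective $\OO(U)$-modules. Composing right adjoints gives
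$\rho Rj_{*}J\cong j_{*}J$, and the counit $\iota\rho Rj_{*}J\to Rj_{*}J$ is the
natural map $j_{*}J\to Rj_{*}J$. Over a chart $U'$, this is the map from
$\Gamma(U\cap U',J)$ to the total alternating \v{C}ech complex of a finite affine
cover of $U\cap U'$. It is a quasi-isomorphism by the claim, as there are only
finitely many \v{C}ech degrees.

By the Mayer--Vietoris triangles, the objects $Rj_{*}J$ for the three charts
generate $D_{qc}(X)$ as a triangulated category. So the counit is always an
isomorphism. Since $\iota$ reflects isomorphisms, the unit is an isomorphism too.
\end{proof}

Corollary~\ref{cor-criterion} characterizes the schemes that have a monoidal
model structure, but only in terms of complexes on them. We do not know a
characterization in terms of the rings of an affine cover.

\begin{thebibliography}{99}

\bibitem{aschenbrenner-hillar}
M.~Aschenbrenner and C.~J. Hillar, \emph{Finite generation of symmetric ideals},
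Trans. Amer. Math. Soc. \textbf{359} (2007), 5171--5192.

\bibitem{beke}
T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge
Philos. Soc. \textbf{129} (2000), 447--475.

\bibitem{SGA6}
P.~Berthelot, A.~Grothendieck, and L.~Illusie, \emph{Th\'eorie des intersections
et th\'eor\`eme de Riemann--Roch} (SGA~6), Lecture Notes in Math., vol.~225,
Springer, 1971.

\bibitem{bokstedt-neeman}
M.~B\"okstedt and A.~Neeman, \emph{Homotopy limits in triangulated categories},
Compositio Math. \textbf{86} (1993), 209--234.

\bibitem{brown-gersten}
K.~S. Brown and S.~M. Gersten, \emph{Algebraic $K$-theory as generalized sheaf
cohomology}, Algebraic $K$-theory I, Lecture Notes in Math., vol.~341, Springer,
1973, pp.~266--292.

\bibitem{christensen-hovey}
J.~D. Christensen and M.~Hovey, \emph{Quillen model structures for relative
homological algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002),
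261--293.

\bibitem{cisinski-deglise}
D.-C. Cisinski and F.~D\'eglise, \emph{Local and stable homological algebra in
Grothendieck abelian categories}, Homology Homotopy Appl. \textbf{11} (2009),
219--260.

\bibitem{cohen}
D.~E. Cohen, \emph{On the laws of a metabelian variety}, J. Algebra \textbf{5}
(1967), 267--273.

\bibitem{efimov-positselski}
A.~I. Efimov and L.~Positselski, \emph{Coherent analogues of matrix
factorizations and relative singularity categories}, Algebra Number Theory
\textbf{9} (2015), 1159--1292.

\bibitem{EGO}
S.~Estrada, J.~Gillespie, and S.~Odaba\c{s}{\i}, \emph{K-flatness in Grothendieck
categories: application to quasi-coherent sheaves}, arXiv:2306.04816.

\bibitem{EGPT}
S.~Estrada, P.~A. Guil Asensio, M.~Prest, and J.~Trlifaj, \emph{Model category
structures arising from Drinfeld vector bundles}, Adv. Math. \textbf{231} (2012),
1417--1438.

\bibitem{gillespie-sheaves}
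J.~Gillespie, \emph{The flat model structure on complexes of sheaves}, Trans.
Amer. Math. Soc. \textbf{358} (2006), 2855--2874.

\bibitem{gillespie-kaplansky}
J.~Gillespie, \emph{Kaplansky classes and derived categories}, Math. Z.
\textbf{257} (2007), 811--843.

\bibitem{hartshorne-residues}
R.~Hartshorne, \emph{Residues and duality}, with an appendix by P.~Deligne,
Lecture Notes in Math., vol.~20, Springer, 1966.

\bibitem{hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math., vol.~52,
Springer, 1977.

\bibitem{higman}
G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London
Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{hovey-model}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, Amer. Math.
Soc., 1999.

\bibitem{hovey-sheaves}
M.~Hovey, \emph{Model category structures on chain complexes of sheaves}, Trans.
Amer. Math. Soc. \textbf{353} (2001), 2441--2457; arXiv:math/9909024.

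\bibitem{nagel-romer}
U.~Nagel and T.~R\"omer, \emph{FI- and OI-modules with varying coefficients},
J. Algebra \textbf{535} (2019), 286--322.

\bibitem{neeman}
A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and
Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem{sancho}
F.~Sancho de Salas, \emph{Finite spaces and schemes}, J. Geom. Phys.
\textbf{122} (2017), 3--27.

\bibitem{schwede-shipley}
S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model
categories}, Proc. London Math. Soc. (3) \textbf{80} (2000), 491--511.

\bibitem{slavik-stovicek}
A.~Sl\'avik and J.~\v{S}\v{t}ov\'\i\v{c}ek, \emph{On flat generators and Matlis
duality for quasicoherent sheaves}, Bull. Lond. Math. Soc. \textbf{53} (2021),
63--74.

\bibitem{stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\texttt{https://stacks.math.columbia.edu}.

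\end{thebibliography}

\end{document}
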